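\documentclass[11pt,letterpaper]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\GeV}{\text{ GeV}}
\newcommand{\MeV}{\text{ MeV}}
\newcommand{\cms}{\text{ cm}^3\text{s}^{-1}}

\begin{document}

\title{Dark Nuclei: The Maximal Signal of Asymmetric Dark Nucleosynthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Purely asymmetric dark matter can produce indirect detection signals through dark nucleosynthesis, but the same reactions consume their fuel in the early Universe. In this work the resulting limit on the signal is derived for general networks of dark nuclei with velocity-independent cross sections. In every finite network of capture reactions the present reaction rate lies below a ceiling $C/u$, where $u$ is the time integral of the dark baryon density since dissociation ended, and $C$ is independent of all cross sections and of the initial composition. For any number of flavors, $C=1/8$ is optimal when the largest baryon number is two and $C\le1/2$ when it is three, while no flavor-independent constant exists when it is four. It follows that the one-step process of Detmold, McCullough and Pochinsky cannot supply their fit to the galactic center gamma ray excess for any cross section. The ceiling is set by the shallowest nucleus, however, while the photons may come from the deepest. We show analytically that a shallow dark deuteron and a deeply bound dark triton together reach the flux of the excess. The signal is two orders of magnitude above that of the original model at the same mass, and requires no antiparticles, decays of dark matter, or velocity enhancement.}

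\maketitle

\section{Introduction}

Whether dark matter (DM) can be seen in the sky depends on which reactions remain open to it today. If its abundance is due to a particle-antiparticle asymmetry, annihilation has ended for lack of partners. A composite dark sector offers another source of energy, since its baryons may fuse into nuclei while conserving baryon number (see \cite{Asadi} for a review). Detmold, McCullough and Pochinsky proposed this {\it dark nucleosynthesis} as a signal of asymmetric DM \cite{DMP1}, supported by lattice evidence for nuclei in two-color QCD \cite{DMP2}. They applied the reaction $\pi+\rho\to D+h_D$ to the galactic center gamma ray excess \cite{Daylan} and found a flux two orders of magnitude too small. Raising the cross section did not help, because the nucleons were then used up in the early Universe. They left open whether a more general nuclear sector could succeed.

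Dark nuclei have since been studied extensively. Primordial abundances have been computed for light nuclei, including dark tritium \cite{Krnjaic,Redi}, and for large nuclei with and without bottlenecks \cite{Hardy,Gresham}. Halo signals have been computed for dark deuterium \cite{MRT1,MRT2} and for large nuggets \cite{Gresham}. Closest to our upper bounds is the work of Pearce, Petraki and Kusenko \cite{PPK}, who maximized the signal of dark atom formation over the coupling, including primordial depletion. That analysis concerns one reaction with a known cross section. In a strongly coupled sector there are many reactions, their cross sections are mostly unknown, and each one supplies fuel to the next. To our knowledge no bound valid for all cross sections has been given in this setting. Asymmetric explanations of the galactic center excess do exist, but they draw on rest mass, through residual antiparticles \cite{Bell} or through a reaction product which decays \cite{Fonseca}.

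In this work we give such a bound, and we answer the question left open in \cite{DMP1}. The bound follows from a maximum principle for the reaction fluxes. It shows that the shortfall found in \cite{DMP1} persists for all cross sections, and in several larger networks, as long as every nucleus is bound deeply enough to emit the observed radiation. It also shows what must change. The amount of primordial burning is fixed by the time at which the most fragile nucleus first survives, as for the deuterium bottleneck of the Standard Model (SM). A shallow dark deuteron therefore preserves the fuel, and in the halo each newly formed deuteron can go on to release the much larger binding energy of a dark triton. We derive a lower bound on this signal which exceeds the flux required by the excess.

In Sec.~\ref{sec:net} we define the networks and state our assumptions, and in Sec.~\ref{sec:model} we present the model with a shallow deuteron. In Sec.~\ref{sec:cosmo} we derive the upper bounds for general networks and the lower bound for the model. These are applied to indirect detection in Sec.~\ref{sec:indirect}, and we conclude in Sec.~\ref{sec:conc}.

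\section{Networks of Dark Nuclei}
\label{sec:net}

Consider finitely many species with dark baryon numbers $A_a\ge1$, and no antibaryons. Let $n_B$ be the dark baryon density and $y_a=n_a/n_B$, so that $\sum_aA_ay_a=1$. As in studies of large nuclei \cite{Hardy}, it is convenient to replace time by the {\it exposure} $u$, with $du=n_B\,dt$. Primes denote $d/du$.

A reaction $r$ between species $a$ and $b$ has rate coefficient $K_r=\langle\sigma v\rangle$ and flux
\be
F_r=\frac{K_r\,y_ay_b}{1+\delta_{ab}}~.
\ee
Channels with the same initial pair are counted as one reaction, which produces on average $\nu_{cr}$ particles of species $c$. The Boltzmann equations are
\be
y_c'=G_c-\sum_r(\delta_{c\,a(r)}+\delta_{c\,b(r)})F_r~,\qquad G_c=\sum_r\nu_{cr}F_r~.
\label{eq:boltz}
\ee
We speak of a {\it capture network} if every reaction yields one nucleus, with $A_c=A_a+A_b$, together with quanta carrying no baryon number. The $K_r$ are arbitrary nonnegative constants, as appropriate to exothermic $s$-wave reactions. Except where stated, they may also be smooth non-increasing functions of $u$, which covers the thermal threshold correction of \cite{DMP1}.

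We assume standard radiation domination, with the emitted quanta in equilibrium with the SM plasma. Eq.~\eqref{eq:boltz} then applies once dissociation has ended, and the temperature at which this happens can be bounded without knowing the $K_r$. For a capture which releases energy $Q$, with reduced mass $\mu$ and multiplicities $w_a$, detailed balance and the $s$-wave unitarity limit $\sigma\le(1+\delta_{ab})\pi/k^2$ give the dissociation rate
\be
\Gamma=\frac{\mathcal N K_r}{1+\delta_{ab}}\left(\frac{\mu T}{2\pi}\right)^{3/2}e^{-Q/T}\le\mathcal N\,\frac{T}{2\pi}\,e^{-Q/T}~,\qquad \mathcal N=\frac{w_aw_b}{w_c}~.
\label{eq:diss}
\ee
With $Q_{\min}$ the smallest energy release in the network, we define
\be
T_*=\frac{Q_{\min}}{x_*}~,\qquad x_*=5+\ln\frac{M_{\rm Pl}}{Q_{\min}}~,
\label{eq:Tstar}
\ee
where $M_{\rm Pl}=1.22\times10^{19}$ GeV. Integrating Eq.~\eqref{eq:diss} with $H=1.66\sqrt{g_{\rm eff}}\,T^2/M_{\rm Pl}$, the probability that a nucleus is dissociated at any time after $T_*$ is at most about $\mathcal Ne^{-5}/(10\sqrt{g_{\rm eff}})$, which is below $10^{-3}\mathcal N$ for each breakup channel. For the upper bounds we therefore set $u=0$ at $T_*$ and drop the inverse reactions afterwards. Nothing is assumed about the composition at $T_*$.

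Let $\bar m$ be the present mass per dark baryon. Since $n_B/s$ is constant, the exposure accumulated between temperature $T$ and today is $\tau(T)/\bar m$, with
\be
\tau(T)=\left(\frac{\rho_{\rm DM}}{s}\right)_{\!0}\sqrt{\frac{\pi}{45}}\,M_{\rm Pl}\int_0^Tg_*^{1/2}\,d\tilde T
=1.21\times10^{26}\,\bar g\left(\frac{T}{\text{GeV}}\right)\text{GeV s cm}^{-3}~.
\label{eq:tau}
\ee
Here $(\rho_{\rm DM}/s)_0=0.437$ eV, $g_*^{1/2}=(h_{\rm eff}/\sqrt{g_{\rm eff}})(1+\frac13d\ln h_{\rm eff}/d\ln T)$ is the usual degrees-of-freedom factor \cite{Gondolo}, and $\bar g$ is its mean over $(0,T)$. The SM equation of state \cite{Borsanyi} gives $\bar gT>7$ GeV at $T=0.99$ GeV, $\bar g>3.1$ above $5$ MeV, and $3.2<\bar g<3.4$ between $10$ and $17$ MeV.

A halo density of $10\text{ GeV cm}^{-3}$, maintained for the age of the Universe, adds only $4\times10^{18}\text{ GeV s cm}^{-3}$ to $\tau$. We thus take halos to have the composition left by the homogeneous evolution.

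\section{An Explicit Model with a Shallow Deuteron}
\label{sec:model}

We retain the asymmetric benchmark of \cite{DMP1}. It contains scalar and vector nucleons $\pi$ and $\rho$ of common mass $M$, in the ratio $1:3$ set by their spins, and a dark Higgs $h_D$ which decays to $b\bar b$. We change the nuclear spectrum. The spin-one deuteron $D_2=(\pi\rho)$ has a small binding energy $B$, and there is a triton $D_3=(\pi\rho\rho)$ with separation energy $Q\gg B$. To carry away the energy $B$ we add a scalar $\phi$ with $m_\phi<B$, which is kept in equilibrium by decays to neutrinos and their inverse. The reactions are
\be
\begin{aligned}
\pi+\rho&\leftrightarrow D_2+\phi &\qquad&(K_1)~,\\
\rho+D_2&\to D_3+h_D\ \text{ or }\ D_3+\phi &&(K_2)~,\\
D_2+D_2&\to D_3+\pi &&(K_3)~.
\end{aligned}
\label{eq:model}
\ee
The second reaction emits $h_D$ with branching fraction $b$ and provides the signal. The third produces no photons and competes with it.

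As in \cite{DMP1}, the cross sections are free parameters, but their natural sizes can be checked. A shallow state is described by the boundary condition $d\chi/dr=-\gamma\chi$ at $r=0$, where $\chi=\sqrt{4\pi}\,r\psi$, $\gamma=\sqrt{2\mu B}$ and $\mu=M/2$ \cite{Braaten}. Suppose that $\phi$ couples to the two-body contact interaction, so that $\gamma\to\gamma+\xi\phi$. The first-order matrix element is $\mathcal M=-\xi\chi_f(0)\chi_i(0)/2\mu$, with $|\chi_f(0)|^2=2\gamma$ and $|\chi_i(0)|^2=4\pi/(\gamma^2+k^2)$ at relative momentum $k$. The emitted scalar has energy $\omega=(\gamma^2+k^2)/2\mu$ and speed $\beta_\phi$, so at leading order
\be
K_1=\frac{\beta_\phi\,\omega}{2\pi}|\mathcal M|^2=\frac{\xi^2\gamma\,\beta_\phi}{2\mu^3}~.
\label{eq:K1}
\ee
This is independent of velocity for $m_\phi^2\ll B^2$. We assume that any one-body coupling of $\phi$ is too weak to give a Sommerfeld enhancement. For $K_2$ and $K_3$, which describe inelastic collisions of a shallow dimer, the natural scale is $1/(\gamma M)$ \cite{Braaten}.

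\section{Cosmology of Dark Nucleosynthesis}
\label{sec:cosmo}

For one reaction among identical nucleons the free fraction is $1/(1+Ku)$ (see, for example, \cite{Redi}), and maximizing the flux over $K$ gives $uF\le1/8$. In a network this argument fails, because a species can be stored and then burned quickly when a partner becomes available. We first show that a ceiling survives nonetheless.

\subsection{General Networks}
\label{sec:general}

Suppose that there are positive numbers $f_r$ such that, with $g_c=\sum_r\nu_{cr}f_r$, each reaction satisfies
\be
f_r\ge
\begin{cases}
\max(g_a,g_b)+\left(\sqrt{A_a}+\sqrt{A_b}\right)^{-2}~, & a\ne b~,\\[4pt]
\dfrac{g_a}{2}+\dfrac{1}{4A_a}~, & a=b~.
\end{cases}
\label{eq:super}
\ee
Then, for all rate coefficients, all initial compositions and all $u>0$,
\be
F_r(u)\le\frac{f_r}{u}~.
\label{eq:ceiling}
\ee
Condition \eqref{eq:super} may be omitted for any reaction which is already known to obey Eq.~\eqref{eq:ceiling}.

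The proof is a maximum principle, in the spirit of the Aronson--B\'enilan estimate for nonlinear diffusion \cite{AB}. Fix $\theta>1$. Every $uF_r$ vanishes at $u=0$. Suppose there is a first exposure at which one of them reaches $\theta f_r$. At that point its derivative is nonnegative, its reactants have positive abundance, and $uG_c\le\theta g_c$ for every species.

If $a\neq b$, we keep only the loss due to this reaction in Eq.~\eqref{eq:boltz} and find
\be
uy_a'\le\theta(g_a-f_r)\le-\frac{\theta}{(\sqrt{A_a}+\sqrt{A_b})^2}~,
\ee
and likewise for $b$. Since $A_ay_a+A_by_b\le1$, the Cauchy--Schwarz inequality gives $1/y_a+1/y_b\ge(\sqrt{A_a}+\sqrt{A_b})^2$. Hence
\be
\frac{d\ln(uF_r)}{d\ln u}\le1+\frac{uy_a'}{y_a}+\frac{uy_b'}{y_b}\le1-\theta<0~.
\ee
If $a=b$, then $uy_a'\le\theta(g_a-2f_r)\le-\theta/2A_a$, and the same derivative is at most $1-\theta/(A_ay_a)\le1-\theta$. Both cases contradict the nonnegative derivative. Letting $\theta\to1$ proves Eq.~\eqref{eq:ceiling}.

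This result has the following consequences.
\begin{itemize}
\item {\it Every finite capture network has a ceiling.} Nucleons have $g_a=0$, and $g_c$ involves only reactions among species of lower baryon number. Eq.~\eqref{eq:super} can therefore be solved as an equality in order of increasing $A$. The total flux $R=\sum_rF_r$ obeys $R\le C/u$ with $C=\sum_rf_r$.
\item {\it Some rearrangement reactions are covered as well.} For the network \eqref{eq:model}, a solution is $(f_1,f_2,f_3)=(0.75,\,0.93,\,0.5)$.
\item {\it The bound is stable against residual dissociation.} Extra loss terms do not affect the proof, and an extra source of species $c$ bounded by $\epsilon_c/u$ only replaces $g_c$ by $g_c+\epsilon_c$.
\end{itemize}

Eq.~\eqref{eq:super} need not have a solution if the network contains a catalytic cycle, and we claim no pointwise bound in that case. A sum rule still holds for any exothermic network with constant $K_r$. Let $P=\sum_rQ_rF_r$, and rescale all $K_r$ by $\Lambda$ at fixed initial composition, so that $P_\Lambda(u)=\Lambda P(\Lambda u)$. Then
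\be
\int_0^\infty\frac{d\Lambda}{\Lambda}\,uP_\Lambda(u)=\int_0^\infty P\,d\tilde u\le\varepsilon~,
\ee
where $\varepsilon$ is the largest difference in mass per baryon between species. The power can thus exceed $C\varepsilon/u$ only on a set of $\ln\Lambda$ of total length at most $1/C$.

\subsection{Arbitrary Flavor Content}
\label{sec:flavor}

The constant obtained from Eq.~\eqref{eq:super} grows with the number of species, which may be large in a theory with flavor multiplets. Whether this growth is real depends on the largest baryon number $A_{\max}$. Taking the supremum over all capture networks, rate coefficients and initial compositions, we will show that
\be
\sup\,uR\;\begin{cases}=1/8~,&A_{\max}=2~,\\ \le1/2~,&A_{\max}=3~,\\ =\infty~,&A_{\max}\ge4~.\end{cases}
\label{eq:tri}
\ee

\paragraph{Baryon number two.} In any capture network, let $R_1=\frac12\sum K_{ab}y_ay_b$ be the total nucleon-nucleon flux, with $a$ and $b$ running over nucleons. Define $L_a=\sum_bK_{ab}y_b$ and $Y=\sum_ay_a$, with initial value $Y_0\le1$. Nucleons are never produced, so $y_a'\le-L_ay_a$ and
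\be
Z(u)\equiv Y_0-2\int_0^uR_1\,d\tilde u\ge Y(u)~.
\ee
Using $\sum_aL_ay_a=2R_1$ and the Cauchy--Schwarz inequality,
\be
R_1'\le\sum_aL_ay_a'\le-\sum_aL_a^2y_a\le-\frac{4R_1^2}{Y}\le-\frac{4R_1^2}{Z}~.
\ee
Together with $Z'=-2R_1$, this shows that $(1/Z)'=2R_1/Z^2$ is non-increasing. Its value at $u$ is then at most its mean over $(0,u)$, namely $(1/Z-1/Y_0)/u$, which gives
\be
uR_1\le\frac{Z(Y_0-Z)}{2Y_0}\le\frac18~.
\label{eq:eighth}
\ee
Equality holds for a single nucleon species with $Y_0=1$ and $Ku=1$. This proves the first line of Eq.~\eqref{eq:tri}.

Eq.~\eqref{eq:eighth} holds in the presence of heavier nuclei, so it can start the recursion \eqref{eq:super}. The nuclei studied on the lattice \cite{DMP2} form a chain in which one $\rho$ captures successive $\pi$'s. Including the possible state with $A=4$, the three steps have $f_r=1/8$, $0.297$ and $0.431$, so that $C<0.86$.

\paragraph{Baryon number three.} The only additional reactions are nucleon captures on deuterons. Each deuteron species obeys $y_d'=G_d-L_dy_d$. Both $G_d$ and $L_d$ are non-increasing, because they depend only on rate coefficients and nucleon abundances. Writing $L=L_d(u)$, we have
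\be
Ly_d(u)\le y_d(0)\,Le^{-Lu}+\int_0^uG_d(v)\,Le^{-L(u-v)}\,dv\le\frac{y_d(0)}{eu}+\frac1u\int_0^uG_d\,dv~.
\ee
The last step uses Chebyshev's integral inequality, since $G_d(v)$ decreases while the kernel increases and has integral below one. Now $\sum_d\int G_d=(Y_0-Z)/2$ and $\sum_dy_d(0)\le(1-Y_0)/2$. Summing over $d$ and adding Eq.~\eqref{eq:eighth} gives
\be
uR\le\frac{Y_0^2-Z^2}{2Y_0}+\frac{1-Y_0}{2e}\le\frac12~.
\ee

\paragraph{Baryon number four.} Here tritons made at different times can be arranged to burn together. We work in units where the final exposure is $u=1$. For any integer $J$, take nucleons $N$, $N'$ and $S_1,\dots,S_{J+1}$, with the reactions
\be
\begin{aligned}
N+N&\to D &\qquad&(K=4)~,\\
D+S_j&\to X_j &&(K=\Lambda^{J+2-j})~,\\
X_j+N'&\to(X_jN') &&(K=4\cdot2^j,\ j\le J)~.
\end{aligned}
\ee
Start with no nuclei and $y_N=y_{N'}=1/4$. Deuterons are then made at the rate $G=1/[8(1+u)^2]$, which lies between $1/32$ and $1/8$, and $W(u)=\int_0^uG$ is at most $1/16$. Set $u_j=1-2^{-j}$, give $S_j$ the initial abundance $W(u_j)-W(u_{j-1})$ for $j\le J$, and put the remaining baryons in $S_{J+1}$.

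The abundance of $S_{J+1}$ never falls below $3/8$, so $y_D\le1/(3\Lambda)$. As $\Lambda\to\infty$, the total consumption of the $S_j$ therefore tends to $W(u)$. The surviving fractions $\sigma_j=y_{S_j}(u)/y_{S_j}(0)$ obey $\sigma_j=\sigma_{j+1}^\Lambda$ exactly. In the limit, no part of $S_{j+1}$ is consumed until $S_j$ is exhausted, and so $S_j$ is converted to $X_j$ during $[u_{j-1},u_j]$. The amount converted is at least $2^{-j}/32$.

Since $3/16\le y_{N'}\le1/4$, each $X_j$ is destroyed at a rate between $\frac34 2^j$ and $2^j$. A fraction of at least $e^{-2}$ thus survives to $u=1$, where it contributes at least $3e^{-2}/128$ to the flux. For large $\Lambda$ we obtain $uR>0.003\,J$, which completes the proof of Eq.~\eqref{eq:tri}. The example is artificial, but it shows that for $A_{\max}\ge4$ the ceiling must depend on the network.

\subsection{The Shallow Deuteron Model}
\label{sec:lower}

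We now derive a lower bound on the signal flux $F_2=K_2y_\rho y_2$ in the model of Sec.~\ref{sec:model}. The inverse reactions must be retained, since it is dissociation which saves the fuel. The equations are
\be
\begin{aligned}
y_2'&=K_1y_\pi y_\rho-\lambda y_2-K_2y_\rho y_2-K_3y_2^2+\dots~, &\qquad y_\pi&=\tfrac14-y_2-y_3~,\\
y_3'&=K_2y_\rho y_2+\tfrac12K_3y_2^2+\dots~, & y_\rho&=\tfrac34-y_2-2y_3~,
\end{aligned}
\ee
where the dots denote triton breakup, and
\be
\lambda=\frac{\Gamma}{n_B}~,\qquad\Gamma=K_1\left(\frac{\mu T}{2\pi}\right)^{3/2}e^{-x}~,\qquad x=\frac BT~.
\label{eq:Gamma}
\ee
We start at a temperature $T_0$ at which the antibaryons have annihilated and the nuclear abundances are negligible.

The first step is to bound the fuel consumption, including tritons which form from trace deuterons while the bottleneck is still closed. Choose a temperature $T_1$ such that $\lambda(T)\ge\lambda(T_1)$ for $T_1<T<T_0$, and
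\be
\Gamma\ge xH+\kappa\,n_B\quad\text{at }T=T_1~,\qquad\kappa=\tfrac34K_2+\tfrac18K_3~.
\label{eq:T1}
\ee
Define $q=\lambda(T_1)/\lambda(T)$ for $T>T_1$ and $q=1$ afterwards. This weight discounts deuterons which are likely to be dissociated, much like the Peebles factor in recombination \cite{Peebles}. The combination $V=y_3+qy_2$ obeys
\be
V'=qK_1y_\pi y_\rho+y_2\left[q'-q\lambda+(1-q)K_2y_\rho+\left(\tfrac12-q\right)K_3y_2\right]+\dots~.
\ee

The bracket is never positive. This is immediate for $T<T_1$. For $T>T_1$ its last two terms sum to at most $\kappa$, and $q\lambda=\lambda(T_1)$. Moreover $T$ falls no faster than the inverse scale factor, so Eq.~\eqref{eq:Gamma} gives $q'\le q\,xH/n_B$. Each of $q$, $x$ and $H/n_B$ is at most its value at $T_1$, and Eq.~\eqref{eq:T1} then shows that the bracket is at most zero.

Triton breakup into $\rho+D_2$ changes $V$ by $q-1\le0$. The reaction $D_3+\pi\to2D_2$ changes it by $2q-1$, which is positive only near and below $T_1$. There its rate carries the factor $e^{-(Q-B)/T}$, which is below $e^{-2000}$ for our parameters, and we drop it. Finally $y_\pi\le\frac14-V$ and $y_\rho\le\frac34$, so that $V'\le\frac34qK_1(\frac14-V)$. Integrating, we find that at all temperatures below $T_1$,
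\be
y_\pi\ge c\equiv\tfrac14\exp\left(-\tfrac34K_1u_{\rm eff}\right)~,\qquad y_\rho\ge a\equiv\tfrac14+2c~,\qquad u_{\rm eff}=\int q\,du~,
\label{eq:fuel}
\ee
where the integral runs from $T_0$ to today. Any smaller positive values of $a$ and $c$ may be used in what follows.

The second step is to bound the deuteron abundance from below. For $T<T_1$,
\be
y_2'\ge y_\rho\left[K_1c-K_2y_2-K_3y_2^2/a\right]-\lambda y_2~.
\ee
Let $y_*$ be the positive zero of the bracket. The bracket is concave and $K_1c\ge K_2y_*$, so for $y_2\le y_*$ it is at least $K_2(y_*-y_2)$. In this range, therefore, $y_2'\ge aK_2(y_*-y_2)-\lambda y_2$. Measure $u$ from any $T_2<T_1$ and let $p(u)=\int_0^u\lambda\,d\tilde u$. The function $y_*(1-e^{-aK_2u})e^{-p}$ starts at zero, stays below $y_*$ and obeys the opposite inequality, so it is a lower bound on $y_2$. Inserting the value of $y_*$, the present flux satisfies
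\be
F_2\ge K_1ac\;\frac{2\left(1-e^{-aK_2u_2}\right)e^{-p_2}}{1+\sqrt{1+4cK_1K_3/(aK_2^2)}}~,
\label{eq:lower}
\ee
where $u_2=\tau(T_2)/\bar m$ and $p_2=\int_{T<T_2}\Gamma\,dt$.

When $K_2$ is large the fraction is close to one, and nearly every deuteron goes on to release the energy $Q$. Choosing $K_1u_{\rm eff}$ of order one gives $F_2\propto1/u_{\rm eff}$, where $u_{\rm eff}$ is set by $B$ rather than by $Q$.

\section{Indirect Detection Signatures}
\label{sec:indirect}

We use the normalization of \cite{DMP1}, in which the observed quanta are produced at the rate $\zeta\rho_{\rm DM}^2/2$ per unit volume. If reaction $r$ emits such a quantum with probability $b_r$, then $\zeta=2\sum_rb_rF_r/\bar m^2$. A ceiling $R\le C/u$ becomes
\be
\zeta\le\frac{2C}{\bar m\,\tau(T_*)}~.
\label{eq:zeta}
\ee
The right side depends only on the spectrum and the list of reactions.

For one-step nucleosynthesis with a common energy release $Q$, the binding energy nearly cancels from the bound on the emitted power. For $Q\ge0.25$ GeV we have $x_*<50.4$ and $\bar g>3.1$, so that
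\be
\frac{\text{power per volume}}{\rho_{\rm DM}^2}\le\frac{Q}{8\bar m\,\tau(T_*)}<\frac{1.7\times10^{-26}\cms}{\bar m}~.
\ee
For a self-conjugate thermal relic of mass $m$ the same quantity is about $2.2\times10^{-26}\cms/m$ \cite{Steigman}. Thus one-step $s$-wave nucleosynthesis never outshines a thermal relic of the same mass, whatever its flavor content and cross sections.

\subsection{Galactic Center Gamma Ray Excess}

We adopt the fit of \cite{DMP1} to the spectrum of \cite{Daylan}. It consists of a $16$ GeV dark Higgs, emitted with a boost of $2.8$ and hence an energy of $44.8$ GeV, with
\be
\zeta_{\rm GC}=2.5\times10^{-29}\cms\text{GeV}^{-2}~.
\ee
This normalization depends on the halo profile assumed there, and the mass limits below scale as $1/\zeta_{\rm GC}$.

\subsubsection{Deeply Bound Nuclei}

Suppose that every reaction releases at least $44.8$ GeV. Then $T_*\ge0.99$ GeV, and Eq.~\eqref{eq:zeta} gives
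\be
\frac{\zeta}{\zeta_{\rm GC}}\le95\,C\left(\frac{\text{GeV}}{\bar m}\right)~.
\label{eq:nogo}
\ee
The excess therefore requires light DM, whereas the large energy release requires heavy DM. Take nucleons of common mass $M$, bound by at most $10\%$ of their mass, as in the benchmark of \cite{DMP1}. A nucleus built by $A-1$ captures then needs $(A-1)\times44.8\GeV\le0.1AM$, and $\bar m\ge0.9M$. Table~\ref{tab:nogo} shows that the two requirements conflict in each of the three classes of network evaluated above.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c}
Capture network & $C$ & Flux requires & Binding requires\\
\hline\hline
$A_{\max}=2$, any flavors & $1/8$ & $\bar m\le12$ GeV & $\bar m\ge200$ GeV\\
$A_{\max}=3$, any flavors & $1/2$ & $\bar m\le48$ GeV & $\bar m\ge268$ GeV\\
Lattice chain up to $A=4$ & $0.86$ & $\bar m\le82$ GeV & $\bar m\ge300$ GeV
\end{tabular}
\caption{Conditions for explaining the excess when every reaction releases at least $44.8$ GeV. They hold for all velocity-independent cross sections.}
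\label{tab:nogo}
\end{table}

For the one-step process the assumption of weak binding is not needed, since any $Q\le M$ gives $\bar m\ge M-Q/2\ge22$ GeV. At $M=250$ GeV and the required energy release, the ceiling is $\zeta\lesssim1.3\times10^{-30}\cms\text{GeV}^{-2}$. The value found numerically in \cite{DMP1} lies below it, and no change of cross sections or nucleon abundances can close the gap to $\zeta_{\rm GC}$.

\subsubsection{A Shallow Deuteron Interpretation}

The only way to relax Eq.~\eqref{eq:nogo} within these classes is to lower $Q_{\min}$, which is what the model of Sec.~\ref{sec:model} does. We choose
\be
\begin{gathered}
M=250\GeV~,\qquad Q=46\GeV~,\qquad B=0.5\GeV~,\qquad m_\phi=0.1\GeV~,\\
K_1=1.5\times10^{-23}\cms~,\qquad K_2=50K_1~,\qquad0\le K_3\le1000K_1~.
\end{gathered}
\ee
Including recoil, the dark Higgs has the required energy of $44.8$ GeV. The ratio $B/M=0.002$ is close to that of the SM deuteron, and the triton is bound by $6\%$ of its constituent mass. Eq.~\eqref{eq:K1} gives this value of $K_1$ for $\xi\simeq0.7$. In units of $1/(\gamma M)$ we have $K_2=0.18$ and $K_3\le3.6$. All three coefficients respect unitarity at $T_1$, and at higher temperatures the derivation uses only upper bounds on $K_2$ and $K_3$. Since $y_2+y_3\le1/4$, we have $238\GeV\le\bar m\le250$ GeV.

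Eq.~\eqref{eq:lower} may now be evaluated by hand.
\begin{itemize}
\item We start at $T_0=5$ GeV, where the equilibrium nuclear abundances are below $10^{-11}$, and take $T_1=B/30=16.7$ MeV. At $T_1$ we find $\Gamma/H\simeq180$ and $n_B/H<2.9\times10^{22}\text{ s cm}^{-3}$. Thus $x+\kappa n_B/H<102$, and Eq.~\eqref{eq:T1} holds. The weight $q=[h_{\rm eff}(T)/h_{\rm eff}(T_1)](30/x)^{3/2}e^{x-30}$ is below one for $T_1<T<T_0$, as required.

\item The exposure after $T_1$ is at most $\bar u=2.89\times10^{22}\text{ s cm}^{-3}$. The earlier contribution to $u_{\rm eff}$ is at most
\be
\frac{\bar u}{30}\int_{0.1}^{30}\mathcal G\left(\frac{30}{x}\right)^{7/2}e^{x-30}\,dx~,\qquad\mathcal G=\frac{h_{\rm eff}(T)\,g_*^{1/2}(T)}{3.4\,h_{\rm eff}(T_1)}~.
\ee
For $x>20$ we have $\mathcal G<1.3$ and $(30/x)^{7/2}\le e^{0.175(30-x)}$, which gives less than $0.053\,\bar u$. For $x<20$ we have $\mathcal G<30$, and the rest of the integrand is log-convex and below $2\times10^{-4}$ at both ends, which gives less than $0.004\,\bar u$. Hence $u_{\rm eff}<1.06\,\bar u$, and by Eq.~\eqref{eq:fuel} we may use $c=0.175$ and $a=0.6$.

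\item We take $T_2=B/40=12.5$ MeV, where $\Gamma/H\simeq0.01$. Then $p_2<10^{-3}$, $u_2>1.9\times10^{22}\text{ s cm}^{-3}$ and $aK_2u_2>8.5$. Also $4cK_1K_3/(aK_2^2)<0.47$, so the fraction in Eq.~\eqref{eq:lower} exceeds $0.90$.
\end{itemize}
Combining these gives $F_2>1.41\times10^{-24}\cms$, and therefore
\be
\zeta=\frac{2bF_2}{\bar m^2}>4.5\times10^{-29}\,b\;\cms\text{GeV}^{-2}=1.8\,b\,\zeta_{\rm GC}~.
\label{eq:result}
\ee

For any $b\ge0.56$ the model is at least as bright as the excess. The signal is continuous in $K_1$ and is negligible at $K_1=0$, so $\zeta_{\rm GC}$ itself is attained at some $K_1$ no larger than the value chosen. For $b\simeq1$, Eq.~\eqref{eq:result} is more than thirty times the ceiling for any one-step model of the same mass, and two orders of magnitude above the result of \cite{DMP1}. The general ceiling for this spectrum, with $f_2=0.93$, is $2\times10^{-27}\cms\text{GeV}^{-2}$. At fixed $K_1u_{\rm eff}$ and fixed ratios of cross sections, the upper and lower bounds both scale as $1/(\bar g\,\bar mB)$ up to logarithms. We have not determined the optimal constant between them.

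Because the cross sections do not depend on velocity, $\zeta$ is the same in the galactic center, in dwarf galaxies and at recombination. The model is therefore subject to the same gamma ray and cosmic microwave background constraints as an $s$-wave annihilation fit with this spectrum. It differs in that the DM is over five times heavier than the photon spectrum would suggest, and that the first reaction produces an accompanying flux of sub-GeV neutrinos with the same morphology.

\section{Conclusions}
\label{sec:conc}

The indirect signal of asymmetric dark nucleosynthesis is limited by primordial burning, and for $s$-wave reactions this limit can be found without knowing any nuclear cross section. Every finite capture network obeys an explicit ceiling. The ceiling is independent of the number of flavors precisely when no nucleus has baryon number above three, and for one-step nucleosynthesis it lies below the power of a thermal relic of the same mass.

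This explains the shortfall found in \cite{DMP1} and shows how to overcome it. The networks of Table~\ref{tab:nogo} cannot produce the adopted fit to the galactic center excess if all their nuclei are deeply bound. A shallow deuteron followed by a deeply bound triton can do so, using only the binding energy of stable, purely asymmetric DM.

The upper bounds assume a standard thermal history, and they do not cover Sommerfeld-enhanced rates, long-lived excited nuclei or general catalytic cycles. The explicit model is an effective one, whose spectrum and three- and four-body cross sections have not been derived from a gauge theory. Lattice calculations could establish whether a confining theory places a two-body state near threshold while keeping a three-body state deeply bound.

\end{document}
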